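\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Robust forms of the Brown-Erd\H os-S\'os Conjecture]{Counterexamples to robust forms of the Brown-Erd\H os-S\'os Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A dense set of triples $(a,b,ab)$ in an abelian group of order $n$ contains $\Omega(n^3)$ configurations of four triples on seven points. We show that this counting form of the Brown-Erd\H os-S\'os conjecture fails in quasigroups, and we find its exact threshold: in a linear triple system, $(1/18+\eps)n^2$ triples force $\Omega(n^3)$ such configurations, and $(1/18-o(1))n^2$ triples do not. No additive constant repairs the robust statement. For every $d$ we construct dense linear triple systems, divided into arbitrarily many equal classes, in which every large configuration of $k$ triples on $k+d$ points has two points in one class.
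\end{abstract}

\maketitle

\section{Introduction}

A recurring question in extremal combinatorics is how many edges force a hypergraph to have a small dense piece. An \emph{$(m,k)$-configuration} is a set of $k$ triples covering at most $m$ points, and $f(n,m,k)$ is the largest number of triples on $n$ points with no such configuration. The main open problem about this function goes back to \cite{BES}.

\begin{conjecture}[Brown-Erd\H os-S\'os]\label{conj:BES}
For every $k\geq 3$ we have $f(n,k+3,k)=o(n^2)$.
\end{conjecture}

It is enough to consider \emph{linear} systems, in which two triples share at most one point. Ruzsa and Szemer\'edi \cite{RS} proved the case $k=3$, and all other cases are open. S\'ark\"ozy and Selkow \cite{SaSe} showed that $f(n,k+d,k)=o(n^2)$ for $d=\lfloor\log_2k\rfloor+2$. Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} lowered this to $d=O(\log k/\log\log k)$, and Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS} obtained a power saving for $d=\lfloor\log_2k\rfloor+38$. The constant deficiency conjecture, see \cite{ST}, asks for a value of $d$ that works for all $k$.

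More is known when the triples come from a group. In that setting Conjecture~\ref{conj:BES} was proved by Nenadov, Sudakov and Tyomkyn \cite{NST}; see also Long \cite{Long}. In abelian groups there is also a counting theorem.

\begin{theorem}[Solymosi \cite{Sol}]\label{thm:Sol}
For each $c>0$ there is $\mu>0$ such that any $cn^2$ triples $(a,b,ab)$ in an abelian group of order $n$ contain at least $\lfloor\mu n^3\rfloor$ $(7,4)$-configurations.
\end{theorem}

Solymosi and Wong \cite{SW} iterated this theorem and found $\Omega(n^3)$ copies of much denser configurations.

Counting theorems give configurations whose points are well spread. To make this precise, divide the points into $q$ classes of equal size, and call a configuration \emph{crossing} if no two of its points are in the same class. If each pair of points lies in an $O(n^{-2})$ fraction of the members of some family of configurations, then all but an $O(1/q)$ fraction of the members are crossing. This is true of the $\Omega(n^3)$ $(6,3)$-configurations which the triangle removal lemma finds in any dense linear system. Crossing $(k+O(\log k),k)$-configurations also exist in any dense linear system once $q$ is large (Fact~\ref{fact:log}). One might therefore hope to prove Conjecture~\ref{conj:BES}, or the constant deficiency conjecture, in this robust form.

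Our main theorem says that the robust form is false in every open case of Conjecture~\ref{conj:BES}, and that it stays false when $3$ is replaced by any constant.

\begin{theorem}\label{thm:main}
For every integer $d\geq3$ there are $c>0$ and $K$ with the following property. For every sufficiently large prime $q$ there is a linear triple system with $n=n(d,q)$ points and at least $cn^2$ triples, and a partition of its points into $3q$ classes of equal size, such that there is no crossing $(k+d,k)$-configuration for any $k\geq K$.

One can take $K=2^{2^{d^2}}$. When $d=3$ one can take $K=4$ and $c=1/18$.
\end{theorem}

Thus the least $d$ for which crossing $(k+d,k)$-configurations are unavoidable in dense linear systems lies between $\sqrt{\log_2\log_2k}-O(1)$ and $O(\log k)$.

The constant $1/18$ is best possible for $(7,4)$-configurations. It is the exact density at which counting starts to work.

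\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}[(i)]
\item For every large $n$ there is a linear triple system on $n$ points with $n^2/18-O(n^{3/2})$ triples and only $O(n^3/\log n)$ $(7,4)$-configurations.
\item For every $\eps>0$ there is $\mu>0$ such that, for large $n$, every linear triple system on $n$ points with at least $(1/18+\eps)n^2$ triples has at least $\mu n^3$ $(7,4)$-configurations.
\end{enumerate}
\end{theorem}

The construction also shows that Theorem~\ref{thm:Sol} is false for quasigroups, and it gives Latin squares of order $m$ whose cells can be $2$-coloured with only $o(m^3)$ monochromatic $(7,4)$-configurations. Part (ii) gives a new bound for the $(7,4)$-problem itself.

\begin{corollary}\label{cor:74}
We have $f(n,7,4)\leq(1/18+o(1))n^2$.
\end{corollary}

As a fraction of the size of a Steiner triple system this is $1/3$. The previous bounds were $4/7$, by Santos and Tyomkyn \cite{SaTy}, and $4/9$, by Gishboliner and Solymosi \cite{GS}.

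We do not settle Conjecture~\ref{conj:BES}, since our systems contain configurations that are not crossing. What the theorems show is that a proof of any open case, or of the constant deficiency conjecture, has to succeed even when every configuration contains one of $o(n^2)$ exceptional pairs of points. The same applies to any improvement of the constant in Corollary~\ref{cor:74}.

In the constructions each point carries a long vector over $\F_2$, and each triple imposes linear equations on its three vectors. The equations are arranged so that a crossing configuration would yield $0=1$. Parity obstructions of this kind are familiar from Cai, F\"urer and Immerman \cite{CFI}. They directly exclude configurations in which every point has degree at least two, and the main work is to deal with points of degree one. For this we use the rank function that comes with Hrushovski's predimension \cite{Hru}, and the random algebraic method of Bukh \cite{Bukh} as developed by Bukh and Conlon \cite{BC}.

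We quote two tools. The first is a consequence of the Lang-Weil bound.

\begin{theorem}[Bukh-Conlon {\cite[Lemma 2.7]{BC}}]\label{thm:BC}
For every $M$ there is $J$ such that the following holds for all large $q$. Let $t\leq M$, and let each of $W,D\subset\F_q^t$ be the common zero set of at most $M$ polynomials over $\F_q$ of degree at most $M$. Then $|W\setminus D|\leq J$ or $|W\setminus D|\geq q/2$.
\end{theorem}

The second is the strong regularity lemma in its usual matrix form. It is needed only for Theorem~\ref{thm:threshold}(ii).

\begin{theorem}[Alon-Fischer-Krivelevich-Szegedy \cite{AFKS}]\label{thm:reg}
For every $\eta>0$ there is $R$ such that, for large $n$, every graph on $n$ vertices has a partition $V_1\cup\dots\cup V_r$, with $r\leq R$ and $|V_i|\leq2n/r$, for which its adjacency matrix can be written as $G=w+g_1+g_2$, where
\begin{enumerate}[(i)]
\item on each block $V_i\times V_j$, the function $w$ equals the average of $G$ on that block,
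\item $\sum_{u,v}|g_1(u,v)|\leq\eta n^2$,
\item $\big|\sum_{u\in U,v\in W}g_2(u,v)\big|\leq\eta n^2/r^2$ for all sets of vertices $U$ and $W$.
\end{enumerate}
\end{theorem}

\section{Some definitions}

In a linear system we write $\sigma_x(y)$ for the third point of the triple containing two distinct points $x$ and $y$, if there is such a triple. This partial function is injective in each of $x$ and $y$. We first verify the positive statement made in the introduction, a robust version of the logarithmic bound of \cite{SaSe}.

\begin{fact}\label{fact:log}
Let $c>0$, $k\geq2$ and $t=\lceil\log_2k\rceil$. If $q$ is large in terms of $c$ and $k$, then every linear system with $n$ points, at least $cn^2$ triples and $q$ equal classes has a crossing $(k+2t+1,k)$-configuration.
\end{fact}

\begin{proof}
Pass to a non-empty subsystem in which every covered point lies in at least $cn$ triples, and let $A_0$ be its set of covered points. Then $|A_0|\geq cn$. Choose $x_1,x_1',\dots,x_t,x_t',y$ independently and uniformly from all $n$ points. Put $\tau_i=\sigma_{x_i'}\sigma_{x_i}$ and $A_i=\{a\in A_{i-1}:\tau_i(a)\in A_{i-1}\}$. By the Cauchy-Schwarz inequality, the expectation of $|A_i|/n$ given $A_{i-1}$ is at least $c^2(|A_{i-1}|/n)^2$. Hence $y\in A_t$ with probability at least some $\gamma(c,k)>0$. In that event all the points $\tau_{i_1}\cdots\tau_{i_r}(y)$ with $i_1<\dots<i_r$ are defined.

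List the $2t+1$ chosen points, followed by these words and the intermediate words $\sigma_{x_{i_1}}\tau_{i_2}\cdots\tau_{i_r}(y)$, in order of length and without repeating $y$. For any two entries, some chosen point occurs exactly once in one of them and not at all in the other. So they are defined and lie in the same class with probability at most $1/q$. For large $q$, some choice therefore makes all the entries defined and puts them in distinct classes. Each of the $2(2^t-1)\geq k$ later entries forms a triple with two earlier ones, and we take the first $k$ of these triples.
\end{proof}

A \emph{configuration} is a finite set $F$ of triples. We write $V(F)$ for the set of points it covers, and call $\Delta(F)=|V(F)|-|F|$ its \emph{deficiency}. As in \cite{SoSo}, a \emph{core} is a non-empty configuration in which every point lies in at least two triples.

\begin{fact}\label{fact:peel}
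If $F$ contains no core and $1\leq k\leq|F|$, then $F$ contains a configuration with exactly $k$ triples and deficiency at most $\Delta(F)$. In particular, $\Delta(F)\geq2$.
\end{fact}

\begin{proof}
Repeatedly delete a triple containing a point of degree one. This never increases the deficiency, and a single triple has deficiency $2$.
\end{proof}

We now describe our basic operation. Let $B$ be a linear system. Suppose that each point of $B$ \emph{owns} a finite set of variables over $\F_2$, and that each triple $s=\{u,v,w\}$ carries a list of equations
\[
\lambda_u+\lambda_v+\lambda_w=b,
\]
where $b\in\F_2$ and $\lambda_u,\lambda_v,\lambda_w$ are linear forms in the variables of $u,v,w$ respectively. The lists are \emph{admissible} if, for every triple $s$ and every $w\in s$, the forms $\lambda_w$ in the equations of $s$ are linearly independent.

Given admissible lists, we define a \emph{lift} of $B$ as follows. Add unused variables so that every point owns the same number $N$. For each triple, extend its three families of forms to bases, and use the added forms to extend its list to $N$ equations, the new ones having right side $0$. A point of the lift \emph{above} $v$ consists of $v$ and an assignment of values to its variables. Three points above a triple of $B$ form a triple of the lift if they satisfy its $N$ equations.

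In the coordinates given by the three bases, the triples above $s$ are the solutions of
\begin{equation}\label{eq:coords}
\alpha+\beta+\gamma=b_s,\qquad \alpha,\beta,\gamma\in\F_2^N,
\end{equation}
for some $b_s\in\F_2^N$. So the lift is linear. It has $2^N$ times as many points as $B$ and $2^{2N}$ times as many triples, and hence the same density.

\begin{fact}\label{fact:core}
Every linear system $B$ has a lift in which every core has two points above the same point of $B$.
\end{fact}

\begin{proof}
Let $D$ be a core of $B$. If $v$ lies in $r\geq2$ triples of $D$, give $v$ a set of $r-1$ new variables. These variables and their sum are $r$ non-zero forms adding up to zero. Label them $\lambda_{v,s}$, where $v\in s\in D$. On each $s\in D$ place the equation $\sum_{v\in s}\lambda_{v,s}=b$, with $b=1$ for one triple of $D$ and $b=0$ for the others.

Do this for all cores. Different cores use different variables, so the lists are admissible. A core of the lift whose points lie above distinct points would project to a core $D$ of $B$ and satisfy all the equations of $D$. But these equations add up to $0=1$.
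\end{proof}

A system is \emph{tripartite} if its points are divided into three parts and each triple has one point in each part.

\begin{fact}\label{fact:shape}
Up to a cyclic permutation of the parts, every $(7,4)$-configuration in a tripartite linear system has the form
\[
(x,y,z),\quad(x,y',z'),\quad(x',y,z'),\quad(x'',y',z).
\]
\end{fact}

\begin{proof}
Suppose that three triples pass through a point $x$. They cover seven points, of which only $x$ is in its part. The fourth triple then contains $x$ and repeats a pair, which is impossible. So all degrees are at most two, and at least five of the six pairs of triples intersect. Hence two of the triples meet all the others. Write them as $(x,y,z)$ and $(x,y',z')$. Of the remaining two, one contains $y$ and the other contains $z$. By linearity the first also contains $z'$ and the second contains $y'$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} when $d=3$}\label{sec:three}

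In this section $q$ can be any positive integer. Let $\Omega$ be the set of pairs $(i,f)$ with $i\in\Z_q$ and $f:\Z_q\to\F_2$. We call $i$ the \emph{index} of the pair. Let $\Omega^*$ be the set of pairs $(s,[h])$, where $s\in\Z_q$ and $[h]=\{h,h+1\}$ is a function $\Z_q\to\F_2$ taken up to an additive constant. Then $|\Omega|=q2^q$ and $|\Omega^*|=|\Omega|/2$.

Fix a linear order on $\Z_q$, and put $T(i,t)=1$ if $i<t$ and $T(i,t)=0$ otherwise. For $y=(i,f)$ and $z=(j,g)$ in $\Omega$, define
\begin{equation}\label{eq:h}
h_{y,z}(t)=g(t)+f(i+j-t)+T(i,t),
\end{equation}
and put
\[
y*z=(i+j,[h_{y,z}])\in\Omega^*,\qquad \chi(y,z)=h_{y,z}(i)=f(j)+g(i)\in\F_2.
\]

\begin{lemma}\label{lem:gadget}
Fix $x\in\Omega^*$ and $e\in\F_2$. The pairs $(y,z)$ with $y*z=x$ and $\chi(y,z)=e$ form a perfect matching between two copies of $\Omega$. If $(y,z)$ and $(y',z')$ are in this matching, and $y$ and $y'$ have different indices, then $\chi(y,z')\neq\chi(y',z)$.
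\end{lemma}

\begin{proof}
Let $x=(s,[h])$, and suppose that one of $y=(i,f)$ and $z=(j,g)$ is given. The equation $i+j=s$ determines both indices. Exactly one of the two functions in $[h]$ takes the value $e$ at $i$, and the conditions say that $h_{y,z}$ is this function. Then \eqref{eq:h} has exactly one solution for the missing function $f$ or $g$.

For the second statement, write $y'=(i',f')$, $z'=(j',g')$, $h=h_{y,z}$ and $h'=h_{y',z'}$. Since $i+j=i'+j'$, we have
\[
h(i')=g(i')+f(j')+T(i,i'),\qquad h'(i)=g'(i)+f'(j)+T(i',i).
\]
As $i\neq i'$, we have $T(i,i')+T(i',i)=1$. Therefore
\[
\chi(y,z')+\chi(y',z)=h(i')+h'(i)+1.
\]
The function $h+h'$ is constant, so $h(i')+h'(i)=h(i)+h'(i')=e+e=0$.
\end{proof}

The lemma deals with one of the three cyclic forms in Fact~\ref{fact:shape}. We combine three copies of it without further loss of density. Let
\[
X=\Omega^*\times\Omega\times\Omega,\qquad Y=\Omega\times\Omega^*\times\Omega,\qquad Z=\Omega\times\Omega\times\Omega^*
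\]
be three disjoint parts, each of size $m=|\Omega|^3/2$. For $e\in\F_2$, let $S_e$ consist of the triples $(x,y,z)\in X\times Y\times Z$ such that
\begin{gather*}
x_1=y_1*z_1,\qquad y_2=z_2*x_2,\qquad z_3=x_3*y_3,\\
\chi(y_1,z_1)=\chi(z_2,x_2)=\chi(x_3,y_3)=e.
\end{gather*}
Given $y$ and $z$, the pair $(y_1,z_1)$ determines $x_1$ and $e$. By Lemma~\ref{lem:gadget} there is then exactly one choice of $x_2$ and exactly one choice of $x_3$. The definition is cyclically symmetric, so $S_0\cup S_1$ is a Latin square of order $m$. In particular, $S_e$ is linear. It has $3m$ points and
\[
|S_e|=\left(\frac{|\Omega|^2}{2}\right)^3=\frac{m^2}{2}=\frac{(3m)^2}{18}.
\]

Divide $Y$ into $q$ classes according to the index of $y_1$. Divide $Z$ according to the index of $z_2$, and $X$ according to the index of $x_3$. This gives $3q$ classes of size $m/q$.

\begin{lemma}\label{lem:no74}
Suppose that $S_e$ contains the triples $(x,y,z)$, $(x,y',z')$, $(x',y,z')$ and $(x'',y',z)$, not necessarily distinct. Then $y$ and $y'$ are in the same class. The same holds after a cyclic permutation of the parts.
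\end{lemma}

\begin{proof}
The pairs $(y_1,z_1)$ and $(y_1',z_1')$ lie in the matching of $x_1$ and $e$. Also $\chi(y_1,z_1')=\chi(y_1',z_1)=e$. By Lemma~\ref{lem:gadget}, $y_1$ and $y_1'$ have the same index.
\end{proof}

By Fact~\ref{fact:shape}, the system $S_0$ has no crossing $(7,4)$-configuration. Take the lift of $S_0$ given by Fact~\ref{fact:core}, and put each of its points in the class of the point below it. The lift has $n$ points, $n^2/18$ triples and $3q$ equal classes.

Suppose that $F$ is a crossing $(k+3,k)$-configuration in the lift, with $k\geq4$. Its points lie above distinct points of $S_0$, so it contains no core. By Fact~\ref{fact:peel} it contains a $(7,4)$-configuration. This projects to a crossing $(7,4)$-configuration of $S_0$, a contradiction. The case $d=3$ is proved.

\section{Proof of Theorem \ref{thm:main} when $d\geq4$}

Fact~\ref{fact:core} takes care of cores. We first show that a large configuration with bounded deficiency and no core contains one of finitely many configurations, which we call traps. We then remove all crossing traps at the cost of a constant factor in the density.

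For a configuration $C$ and a set $Q\subset V(C)$, let $\Delta_C(Q)$ be $|Q|$ minus the number of triples of $C$ inside $Q$. A set $P\subset V(C)$ is \emph{rigid} in $C$ if $\Delta_C(Q)\geq\Delta(C)$ whenever $P\subset Q\subset V(C)$. Taking complements, this says that every set $U\subset V(C)\setminus P$ meets at least $|U|$ triples of $C$.

Suppose that a linear configuration $C$ is built from a non-empty configuration $C_0$, its \emph{centre}, by adding triples one at a time, each with two old points and one new point. The new point is called \emph{outer}, and the two old points are its \emph{parents}. A \emph{path} is a sequence $(u_0,\dots,u_\ell)$, with $\ell\geq0$, in which $u_0$ is outer and each $u_{j+1}$ is a parent of $u_j$. It is \emph{trivial} if $\ell=0$, and \emph{rigid} if its set of points is rigid in $C$. We call $C$, with this structure, a \emph{trap} if every point of degree one in $C_0$ is the last point of a rigid path.

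Put $K_\delta=2^{2^{\delta^2}}$ for $\delta\geq1$. For $\delta\geq2$ we have
\begin{equation}\label{eq:K}
(K_{\delta-1}+\delta)^{2^\delta}\leq K_{\delta-1}^{2^{\delta+1}}\leq K_\delta.
\end{equation}

\begin{lemma}\label{lem:trap}
Let $F$ be a linear configuration with no core, such that $|F|\geq K_d$ and $\Delta(F)\leq d$. Then $F$ contains a trap with at most $K_d$ triples.
\end{lemma}

\begin{proof}
Let $\delta$ be the least positive integer such that $F$ contains a configuration with at least $K_\delta$ triples and deficiency at most $\delta$. By Fact~\ref{fact:peel}, we have $2\leq\delta\leq d$, and there is such a configuration $C$ with exactly $K_\delta$ triples. By minimality,
\begin{equation}\label{eq:min}
\Delta(C')\geq\delta\quad\text{whenever $C'\subset C$ and $|C'|\geq K_{\delta-1}$.}
\end{equation}
In particular, $\Delta(C)=\delta$. Put $L=K_{\delta-1}+\delta$. By \eqref{eq:min}, every set $Q$ with $\Delta_C(Q)<\delta$ has at most $L$ points.

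For a non-empty set $P\subset V(C)$, let $\rk(P)$ be the minimum of $\Delta_C(Q)$ over $P\subset Q\subset V(C)$. This function is increasing, it takes values in $\{1,\dots,\delta\}$, and $P$ is rigid exactly when $\rk(P)=\delta$. Since
\[
\Delta_C(Q\cup Q')+\Delta_C(Q\cap Q')\leq\Delta_C(Q)+\Delta_C(Q'),
\]
the union $\cl(P)$ of all sets attaining the minimum also attains it. Thus $|\cl(P)|\leq L$ if $P$ is not rigid. Moreover, if $P\subset P'$ and $\rk(P')=\rk(P)$, then $P'\subset\cl(P)$.

We find the centre by peeling. Start with $C_0=C$ and $V_0=V(C)$. Suppose that some $v\in V_0$ lies in exactly one triple of $C_0$, and that no rigid path from the outer points declared so far ends at $v$. Then delete $v$ from $V_0$ and this triple from $C_0$, and declare $v$ to be outer, with the other two points of the triple as its parents. Continue for as long as possible. Throughout the process, $|V_0|=|C_0|+\delta$.

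When the process stops, every point of degree one in $C_0$ ends a rigid path. So it remains to show that $C_0$ is non-empty and covers $V_0$. Note that no path ending at an outer point is rigid. Indeed, a deleted point never becomes a parent afterwards, and a single point has rank $1$.

For an outer point $u$, let $\rho(u)$ be the largest rank of a path that starts at $u$ and consists of outer points. Then $1\leq\rho(u)\leq\delta-1$. Put $\rho=0$ on $V_0$. The value of $\rho$ at an outer point is at least its value at either parent. Call an outer point $u$ a \emph{jump} if $\rho(u)$ is larger than the values at both parents, and for each jump fix a path $\pi_u$ attaining $\rho(u)$.

Suppose that $\rho(u')=j\geq1$. Moving from $u'$ to parents with the same value of $\rho$, we reach a jump $u$ with $\rho(u)=j$. Continuing along $\pi_u$ gives a path from $u'$ that contains $\pi_u$ and has rank at most $j$. Hence $u'\in\cl(\pi_u)$.

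Let $n_j$ be the number of points with $\rho\leq j$. By linearity, a jump is determined by its parents. Therefore
\[
n_j\leq n_{j-1}+L\binom{n_{j-1}}{2}\leq Ln_{j-1}^2,
\qquad\text{and so}\qquad
K_\delta+\delta=n_{\delta-1}\leq(Ln_0)^{2^{\delta-1}}.
\]
By \eqref{eq:K}, this forces $|V_0|=n_0>L$, that is, $|C_0|>K_{\delta-1}$. Now \eqref{eq:min} gives $|V(C_0)|\geq|C_0|+\delta=|V_0|$, as required.
\end{proof}

From now on all configurations are tripartite, with labelled parts. An \emph{embedding} is an injective map that respects the parts and sends triples to triples. The next lemma provides a dense system in which a rigid set determines an embedding up to a bounded number of choices. Its proof follows the method of \cite{BC}.

\begin{lemma}\label{lem:base}
For every $K$ there is $J$ such that, for every large prime $q$, there is a tripartite linear system $B$, with parts of size $q$ and at least $q^2/(6J)$ triples, having the following property. If $|C|\leq K$ and $P$ is rigid in $C$, then at most $J$ embeddings of $C$ in $B$ have any given restriction to $P$.
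\end{lemma}

\begin{proof}
Put $r=3K+1$. Choose a polynomial in three variables over $\F_q$ of degree at most $rK$ uniformly at random. Let $H$ be its zero set, viewed as a tripartite system on three copies of $\F_q$. By interpolation, the values of the polynomial at any $rK$ distinct elements of $\F_q^3$ are independent and uniform. By Chebyshev's inequality, $|H|\geq q^2/2$ with probability $1-o(1)$.

Fix $C$, $P$ and an injective map on $P$ that respects the parts. Let $\nu$ be the number of its extensions to embeddings of $C$ in $H$. We claim that $\E\nu^r=O_K(1)$. Consider $r$ injective extensions that respect the parts, one after another. At each step, the set $U$ of points sent to previously unused points is disjoint from $P$. It therefore meets at least $|U|$ triples, and the images of these triples are distinct and new. So if the $r$ maps use $u$ points outside the image of $P$, then they use at least $u$ distinct triples, and they are all embeddings with probability at most $q^{-u}$. There are $O_K(q^u)$ such sequences of maps, and the claim follows.

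The extensions counted by $\nu$ form a set $W\setminus D$ as in Theorem~\ref{thm:BC}. Here $W$ has one equation for each triple of $C$, and $D$ is the zero set of the product of the differences between the images of distinct points in the same part. So $\nu\leq J$ or $\nu\geq q/2$, where $J$ depends only on $K$. By Markov's inequality, the second case has probability $O_K(q^{-r})$. There are $O_K(q^{3K})$ choices of $C$, $P$ and the map on $P$. Hence some $H$ with $|H|\geq q^2/2$ has the stated property.

Two points of a single triple form a rigid set, so every pair lies in at most $J$ triples of $H$. A greedy choice gives a linear subsystem $B$ with at least $|H|/(3J)$ triples.
\end{proof}

Fix $K=K_d$ and the system $B$ of Lemma~\ref{lem:base}.

\begin{lemma}\label{lem:kill}
There is a constant $h$, depending only on $d$, such that some lift of $B$ has a subsystem $B_1$ with the following properties. It contains at least a $2^{-h}$ fraction of the triples of the lift, and every trap in $B_1$ with at most $K$ triples has two points above the same point of $B$.
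\end{lemma}

\begin{proof}
Take one representative of each isomorphism type of tripartite trap with at most $K$ triples, and consider all their embeddings in $B$. Two distinct embeddings of the same trap \emph{conflict} if they agree on some rigid path. By Lemma~\ref{lem:base}, each embedding conflicts with $O_d(1)$ others. So we can give each embedding $\varphi$ one of $O_d(1)$ colours $\kappa(\varphi)$, in such a way that conflicting embeddings have different colours, and so do embeddings of different traps.

\smallskip
\emph{The equations.} Let $\varphi$ be an embedding of a trap $C$ with centre $C_0$, and let $\pi$ be a path in $C$. We introduce a variable with the name
\[
(\kappa(\varphi),\ \pi,\ \varphi|_\pi),
\]
owned by the image of the last point of $\pi$, and denote it by $[\varphi,\pi]$. Variables with the same name are the same, so one variable may be used by many embeddings. However, if $\pi$ is rigid, then $[\varphi,\pi]$ is used by $\varphi$ alone.

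If $\pi$ ends at an outer point $u$ with parents $a$ and $b$, we place the \emph{path equation}
\begin{equation}\label{eq:path}
[\varphi,\pi]+[\varphi,\pi a]+[\varphi,\pi b]=0
\end{equation}
on the triple $\varphi(\{u,a,b\})$. An equation that arises from several embeddings is listed only once.

Next, let $v$ be a point of $C_0$, lying in the triples $t_1,\dots,t_r$ of $C_0$. Let $\lambda_{\varphi,v,t_1},\dots,\lambda_{\varphi,v,t_{r-1}}$ be new variables owned by $\varphi(v)$, and define the form $\lambda_{\varphi,v,t_r}$ by
\begin{equation}\label{eq:balance}
\sum_{j=1}^r\lambda_{\varphi,v,t_j}=\sum_{\pi\text{ ends at }v}[\varphi,\pi].
\end{equation}
For each $t\in C_0$ we place the \emph{central equation}
\begin{equation}\label{eq:central}
\sum_{v\in t}\lambda_{\varphi,v,t}=b_t
\end{equation}
on $\varphi(t)$, where $b_t=1$ for one fixed triple of $C_0$ and $b_t=0$ for the others.

\smallskip
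\emph{Admissibility.} Fix a triple $s$ of $B$ and a point $w\in s$. Each path equation on $s$ contains exactly one variable of $w$, and we claim that this variable determines the equation.

Let its name be $(\kappa,\pi,\omega)$. If it is the second or third term of \eqref{eq:path}, then $\pi$ is non-trivial and $\omega$ sends the penultimate point of $\pi$ into $s$. This cannot happen if it is the first term, because embeddings are injective and the point before $u$ on a path is none of $u,a,b$. So the name tells us which point of $\pi$ plays the role of $u$. The colour determines the trap, and with it $a$ and $b$. The images of $u,a,b$ are the points of $s$ in the corresponding parts. This gives all three names in the equation and proves the claim.

Now consider a central equation on $s=\varphi(t)$, and let $w=\varphi(v)$. It is the only equation that $\varphi$ places on $s$. The form $\lambda_{\varphi,v,t}$ contains a variable used by $\varphi$ alone. If $v$ has degree at least two in $C_0$, this is one of the new variables. If $v$ has degree one, it is $[\varphi,\pi]$ for a rigid path $\pi$ ending at $v$. In both cases this variable occurs in no other equation on $s$.

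Thus, in a linear relation among the forms at $w$ in the equations of $s$, the central equations have coefficient zero. The remaining forms are distinct variables. So the lists are admissible, and we take the lift they define.

\smallskip
\emph{The subsystem.} Call a path equation \eqref{eq:path} \emph{initial} if $\pi=(u)$ is trivial. An initial equation on a given triple $s$ is determined by its colour and by $u$. So $s$ carries at most $h=O_d(1)$ of them. We keep a triple above $s$ if the first term of every initial equation on $s$ has value zero, and let $B_1$ be the set of triples kept. Each of these conditions prescribes one of $\alpha_j,\beta_j,\gamma_j$ in \eqref{eq:coords}, and different conditions have different $j$. So at least a $2^{-h}$ fraction of the triples is kept.

Suppose that $B_1$ contains a copy of one of our traps, with its points above distinct points of $B$. It projects to an embedding $\varphi$, and its points assign values to the variables so that all equations of $\varphi$ hold. Add up \eqref{eq:path} over all paths ending at an outer point, and \eqref{eq:central} over all $t\in C_0$. The right side is $1$.

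On the left, the variable of a non-trivial path occurs once as a second or third term of \eqref{eq:path}. It occurs exactly once more: as a first term if the path ends at an outer point, and through \eqref{eq:balance} if it ends in the centre. So only the variables of trivial paths remain, and they have value zero by the choice of $B_1$. This gives $0=1$, a contradiction.
\end{proof}

We can now finish the proof. Let $B_2$ be the lift of $B_1$ given by Fact~\ref{fact:core}, and let $n$ be its number of points. Lifts preserve the density, so $B_2$ has at least $cn^2$ triples, where
\[
c=\frac{2^{-h}}{54J}
\]
depends only on $d$. As classes we take the sets of points above each of the $3q$ points of $B$.

Suppose that $F$ is a crossing $(k+d,k)$-configuration in $B_2$ with $k\geq K$. It projects injectively to $B$, and hence to $B_1$. By Fact~\ref{fact:core} it contains no core. By Lemma~\ref{lem:trap} it contains a trap with at most $K$ triples. The image of this trap in $B_1$ contradicts Lemma~\ref{lem:kill}. This completes the proof of Theorem~\ref{thm:main}.

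\section{Proof of Theorem \ref{thm:threshold}}

\begin{proof}[Proof of part (i)]
Take the system $S_0$ of Section~\ref{sec:three} with $q=\lfloor(\log_2n)/7\rfloor$. Its parts have size $m=q^32^{3q-1}$, which is at most $\sqrt n$ for large $n$. Put $\ell=\lfloor n/(3m)\rfloor$, and consider the triples
\[
\big((x,a),(y,b),(z,a+b)\big),\qquad (x,y,z)\in S_0,\quad a,b\in\Z_\ell.
\]
They form a tripartite linear system on at most $n$ points, with $(\ell m)^2/2=n^2/18-O(n^{3/2})$ triples. A configuration of the form in Fact~\ref{fact:shape} is determined by the points in the roles of $x$, $y$ and $y'$. By Lemma~\ref{lem:no74}, the last two project into the same class. So there are at most $3(\ell m)^3/q=O(n^3/\log n)$ $(7,4)$-configurations.
\end{proof}

The same count with $\ell=1$ shows that the Latin square $S_0\cup S_1$ has $O(m^3/\log m)$ $(7,4)$-configurations in each colour. Regard this square as a quasigroup $A$. In the quasigroup $A\times\Z_3$, the triples $((a,1),(b,2),(ab,0))$ with $(a,b,ab)\in S_0$ form a copy of $S_0$. So Theorem~\ref{thm:Sol} fails for quasigroups with $c=1/18$.

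\begin{proof}[Proof of part (ii)]
Let $S$ be the system, and let $G$ be the graph of pairs covered by its triples. Call two triples $\{x,a,b\}$ and $\{x,a',b'\}$ a \emph{rich pair} if at least two of $aa',ab',ba',bb'$ are edges of $G$. By linearity, two such edges lie in two further distinct triples. So every rich pair lies in a $(7,4)$-configuration, and each configuration contains at most six rich pairs.

Let $\theta>0$ be small in terms of $\eps$, and apply Theorem~\ref{thm:reg} to $G$ with $\eta=\theta^3$. Suppose that the number $M$ of rich pairs is at most $\eta n^3/R$. We will reach a contradiction, which proves the statement with $\mu=\eta/(6R)$.

We first show that $w$ rarely exceeds $1/2$ by much. For a point $x$ and $1\leq i\leq r$, let $U_{x,i}$ be the set of $u\in V_i$ for which $\sigma_x(u)$ is defined and $w(u,\sigma_x(u))\geq1/2+\theta$. Put
\[
\Sigma=\sum_{x,i}\ \sum_{u,u'\in U_{x,i}}G(u,\sigma_x(u')).
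\]
If $u\neq u'$, then $G(u,\sigma_x(u'))+G(u',\sigma_x(u))\leq1$, unless the triples joining $x$ to $u$ and to $u'$ form a rich pair. (If $u'=\sigma_x(u)$, both terms are zero.) Hence
\[
\Sigma\leq\frac12\sum_{x,i}|U_{x,i}|^2+n^2+4M.
\]

For a lower bound we use $G=w+g_1+g_2$. Since $u$ and $u'$ lie in the same part, $w(u,\sigma_x(u'))=w(u',\sigma_x(u'))\geq1/2+\theta$. A pair $(u,v)$ occurs as $(u,\sigma_x(u'))$ at most $2n/r$ times, because $u'$ lies in the part of $u$, and $u'$ and $v$ determine $x$. So $g_1$ contributes at most $2\eta n^3/r$ in absolute value. The function $g_2$ is summed over the $nr$ rectangles $U_{x,i}\times\sigma_x(U_{x,i})$, so it contributes at most $\eta n^3/r$ in absolute value. Comparing the two bounds, we obtain for large $n$
\[
\theta\sum_{x,i}|U_{x,i}|^2\leq n^2+4M+\frac{3\eta n^3}{r}\leq\frac{8\theta^3n^3}{r}.
\]
By the Cauchy-Schwarz inequality, $\sum_{x,i}|U_{x,i}|\leq3\theta n^2$. This sum counts the ordered edges in the blocks where $w\geq1/2+\theta$, so it equals the sum of $w$ over those blocks. Therefore $w'=\min(w,1/2)$ satisfies $\sum|w-w'|\leq4\theta n^2$, and
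\begin{equation}\label{eq:cut}
\Big|\sum_{u\in U,v\in W}(G-w')(u,v)\Big|\leq6\theta n^2\quad\text{for all $U$ and $W$.}
\end{equation}

For a symmetric function $a$ with values in $[0,1]$, and independent uniform points $u,v,x$, put
\[
t_1(a)=\E\, a(u,v),\quad t_2(a)=\E\, a(u,x)a(v,x),\quad t_3(a)=\E\, a(u,v)a(u,x)a(v,x).
\]
Replacing one factor at a time and using \eqref{eq:cut}, we get $|t_j(G)-t_j(w')|\leq6j\theta$. As in Goodman's inequality \cite{Good}, the bounds $0\leq w'\leq1/2$ give
\[
0\leq\E\, w'(u,v)\big(1-2w'(u,x)\big)\big(1-2w'(v,x)\big)=t_1(w')-4t_2(w')+4t_3(w').
\]

On the other hand, suppose that $x$ has degree $D$ in $G$, and that $M_x$ rich pairs meet at $x$. The neighbourhood of $x$ consists of $D/2$ matched pairs, so it spans at most $D/2+\binom{D/2}{2}+3M_x$ edges. Summing over $x$ gives
\[
t_3(G)\leq\frac14t_2(G)+\frac1n+6\eta.
\]
Together with $t_2(G)\geq t_1(G)^2$, these estimates imply, for large $n$,
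\[
t_1(G)\geq3t_2(G)-O(\theta)\geq3t_1(G)^2-O(\theta).
\]
But $t_1(G)=6|S|/n^2\geq1/3+6\eps$, so $3t_1(G)^2-t_1(G)\geq6\eps$. This is a contradiction when $\theta$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:74}]
Let $S$ be a triple system on $n$ points with no $(7,4)$-configuration. Take a maximal family of $(4,2)$-configurations in $S$, no two of which have a common triple. No two of them have a common point either, since their union would be a $(7,4)$-configuration. So they contain at most $n/2$ triples in total. Deleting these triples leaves a linear system, to which Theorem~\ref{thm:threshold}(ii) applies.
\end{proof}

\end{document}
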